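# Dirac operators with distributional potentials and the sharp threshold for the Riesz basis property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how slowly the Fourier coefficients of a complex distributional potential may decay if the root vectors of a one-dimensional Dirac operator are to form a Riesz basis. For Dirichlet boundary conditions, it suffices that the decreasing rearrangement of the coefficients satisfies $\limsup t_N^*\log N<1/4$. The conclusion can fail if this limit equals $1/4$. In particular, we prove the Riesz basis property for coefficients in $\ell^p$ with any $p<\infty$, a case left open by Mityagin and Siegl, and we do so for all strictly regular boundary conditions.

## 1. Introduction

Let
$$L=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\frac{d}{dx}+\begin{pmatrix}0&v\\ w&0\end{pmatrix}\tag{1.1}$$
be the Dirac operator in $L^2(0,\pi)\oplus L^2(0,\pi)$ with complex potentials $v,w$. Consider first the Dirichlet conditions $y_1(0)=y_2(0)$, $y_1(\pi)=y_2(\pi)$. For $v=w=0$, the eigenvalues are the integers $j$, with the orthonormal eigenfunctions $(2\pi)^{-1/2}(e^{-ijx},e^{ijx})$. In this basis the potential has the Hankel matrix
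$$V_{jk}=t_{j+k},\qquad t_m=\frac1{2\pi}\int_0^\pi\big(v(x)e^{imx}+w(x)e^{-imx}\big)\,dx .\tag{1.2}$$
Thus the $t_m$ are the Fourier coefficients of the function equal to $w(x)$ on $(0,\pi)$ and to $v(-x)$ on $(-\pi,0)$. A general bounded sequence $t$ describes a distributional potential. We ask how singular this potential can be before the root vectors of $L$ cease to form a Riesz basis.

The basis property was proved for $L^2$-potentials by Djakov and Mityagin [3, 4], and for $L^1$-potentials by Savchuk and Shkalikov [13] and by Lunyov and Malamud [9]. Distributions were treated only recently, by Mityagin and Siegl [11]. They consider Dirichlet conditions and assume that the Fourier coefficients of $v$ and $w$ are $O(|m|^{-\alpha})$ with some $\alpha>0$. They also suggest that the result should hold for coefficients in $\ell^p$ with any $p<\infty$, and leave this open.

We confirm this and find the exact limit of the phenomenon, which lies beyond all the spaces $\ell^p$. Put
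$$\varkappa(t):=\limsup_{N\to\infty}\ \log N\ \sup_{a\in\mathbb Z}\Big(\frac1N\sum_{a<m\le a+N}|t_m|^2\Big)^{1/2}.\tag{1.3}$$
If $t_1^*\ge t_2^*\ge\dots$ is the decreasing rearrangement of $\{|t_m|\}$, then
$$\varkappa(t)\le\limsup_{N\to\infty}t_N^*\log N .\tag{1.4}$$
In particular, $\varkappa(t)=0$ for $t\in\ell^p$, $p<\infty$. Our main result (Theorem 3.2) assumes only that
$$\varkappa(t)<\tfrac14 .\tag{1.5}$$
It yields a Riesz basis of root vectors if $t_m\to0$, and in any case a Riesz basis with parentheses of bounded size. For instance, it covers every sequence with $|t_m|=1/(5\log(2+|m|))$, although the corresponding potential lies in no Sobolev space $H^s$ with $s>-1/2$. It also covers all bounded sequences supported on the squares.

The constant in (1.5) is optimal and the inequality must be strict. In Theorem 3.3 we construct a potential for which both sides of (1.4) equal $1/4$ and the root vectors are complete, but do not form a basis. Our theorem does not contain the $L^1$-results, and no linear class of admissible potentials can contain both kinds: the basis property can fail for the sum of an $L^1$-potential and a potential with $t_N^*=o(1/\log N)$.

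The proof builds on the idea of Mityagin and Siegl in [10], which continues a line of work begun in [1]. They study perturbations with the local form subordination $|V_{jk}|\le\omega_j\omega_k$. For equidistant eigenvalues, they require only that the transform
$$\Omega_n^2:=\sum_j\frac{\omega_j^2}{1+|n-j|}\tag{1.6}$$
tends to zero. No rate is needed, because $\omega$ itself serves as the weight in the Schur test for the matrix $\omega_n\omega_k/|n-k|$.

A non-zero Hankel matrix on $\mathbb Z$ admits no such bound with a decaying $\omega$. Nevertheless, let $\omega_m=|t_m|$ and let the spectral parameter have real part $n$. We show that the part of the resolvent of order at least two in $V$ is governed by a locally subordinated matrix, with the bound $\Omega_{n+j}\Omega_{n+k}$. For logarithmic decay, the transform (1.6) of the new sequence $\Omega$ diverges, so $\Omega$ cannot be used as the Schur weight. We prove that $\Omega^{3/2}$ can.

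The constant $1/4$ comes from a second ingredient. We split $V$ as in Bony's paraproduct decomposition [2] and estimate the two triangular parts by Hardy's inequality. One of their two products is negligible because of a cancellation. The use of square summability of the resolvent along a line is in the spirit of the similarity criterion in [12].

Section 2 lists the general facts that we use. The results are stated in Section 3. The positive ones are proved in Section 4, and the counterexamples are constructed in Section 5.

## 2. Preliminaries

Bounded projections $\{Q_j\}$ in a Hilbert space $\mathcal H$ are *disjoint* if $Q_jQ_k=0$ for $j\ne k$, and *complete* if their ranges span a dense subspace. They have the *Riesz property* if one bounded and boundedly invertible operator conjugates them to a complete system of disjoint orthogonal projections.

A system of vectors is a *basis with parentheses* if it is divided into finite groups whose spans form a Schauder decomposition of $\mathcal H$. The projections of such a decomposition are uniformly bounded.

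**Theorem 2.1** ([5, Cor. XI.9.31]). *Let $T$ be closed and densely defined, with Hilbert–Schmidt resolvent. Suppose that on every non-real ray from the origin the resolvent exists and is bounded near infinity. Then the root vectors of $T$ are complete.*

**Theorem 2.2** ([6, Chap. 6], [10, Thm. 2.3]). *A disjoint and complete system $\{Q_j\}$ has the Riesz property if and only if $\sum_j|\langle Q_jf,f\rangle|<\infty$ for every $f\in\mathcal H$.*

We use the Schur test [7, Thm. 5.2] in the following form. A non-negative matrix $M$ has norm at most $C$ in $\ell^2$ if there are $p_n>0$ with $\sum_kM_{nk}p_k\le Cp_n$ and $\sum_nM_{nk}p_n\le Cp_k$.

Finally, let $T_l\to T$ in the norm resolvent sense. Then every compact subset of $\rho(T)$ lies in $\rho(T_l)$ for large $l$, and the resolvents converge uniformly on it. Hence Riesz projections converge in norm, and their ranks eventually agree; see [8, Chap. IV, §§2–3].

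We write $\langle m\rangle=1+|m|$ and $\operatorname{Log}m=\log(2+|m|)$. For a matrix, $|\cdot|$ denotes the operator norm.

## 3. Results

### 3.1. The operator $T$ and completeness of its root vectors

To cover general boundary conditions, we allow matrix coefficients. Let $\mathcal H=\ell^2(\mathbb Z;\mathbb C^d)$, let $\Lambda$ and $t_m$, $m\in\mathbb Z$, be $d\times d$ matrices, and put
$$(Df)_j=jf_j,\qquad (Af)_j=(j+\Lambda)f_j,\qquad (Vf)_j=\sum_kt_{j+k}f_k .$$
The Dirichlet problem (1.1), (1.2) is the case $d=1$, $\Lambda=0$.

Let $\mathcal D$ and $\mathcal D^*$ be the sequence spaces with the squared norms $\sum\langle j\rangle|f_j|^2$ and $\sum\langle j\rangle^{-1}|f_j|^2$. Whenever $V$ extends from finitely supported sequences to a bounded operator $\mathcal D\to\mathcal D^*$, we define $T=T(t)$ by
$$Tf=(A+V)f,\qquad \operatorname{Dom}T=\{f\in\mathcal D:(A+V)f\in\mathcal H\}.\tag{3.1}$$
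If $V$ is bounded in $\mathcal H$, this is the usual operator sum.

For $z\notin\mathbb R$, let $K=K(z)$ be the diagonal operator with the entries $(z-j)^{-1/2}$, and let $B=B(z)=KVK$. The operator $K$ maps $\mathcal D^*$ onto $\mathcal H$ and $\mathcal H$ onto $\mathcal D$ isomorphically. Thus, if $I-B(z)$ is invertible, then
$$R(z):=K(I-B)^{-1}K\tag{3.2}$$
is the resolvent at $z$ of the operator (3.1) with $\Lambda=0$. In particular, our definition agrees with that of [11].

For $c>0$ and $s_0\ge4$, let $\mathfrak M(c,s_0)$ be the set of sequences $t$ such that
$$\sum_{|m-x|\le s}|t_m|^2\le\frac{2c^2s}{\log^2s},\qquad x\in\mathbb R,\ s\ge s_0 .\tag{3.3}$$
This set is translation invariant. It is compact and metrizable in the topology of pointwise convergence. If $\varkappa(t)<c$, then $t\in\mathfrak M(c,s_0)$ for some $s_0$. By Hölder's inequality, every bounded subset of $\ell^p$, $p<\infty$, lies in some $\mathfrak M(1/8,s_0)$.

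**Proposition 3.1.** *Let $c<1/4$ and $\mathfrak M=\mathfrak M(c,s_0)$. There are $h,C>0$ such that the following holds for all $t\in\mathfrak M$.*

1. *The operator $V:\mathcal D\to\mathcal D^*$ is bounded, and $T$ is closed and densely defined. Every $z$ with $|\operatorname{Im}z|\ge h$ lies in $\rho(T)$ and satisfies*
$$\|(z-T)^{-1}\|\le C/|\operatorname{Im}z|,\qquad\|(z-T)^{-1}\|_{\rm HS}\le C .$$
2. *The root vectors of $T$ are complete.*
3. *The map $t\mapsto T(t)$ is continuous on $\mathfrak M$ in the norm resolvent sense.*

By the last claim, $T$ is the limit of the operators obtained by truncating the Fourier series of the potential.

### 3.2. Main results (Riesz basis property and its threshold)

We have $\sigma(A)=\mathbb Z+\sigma(\Lambda)$. Fix $\xi\in\mathbb R$ and $\delta>0$ such that the discs $\Pi_\mu=\{|z-\mu|<\delta\}$, $\mu\in\sigma(A)$, have disjoint closures which do not meet the line $\operatorname{Re}z=\xi$.

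**Theorem 3.2.** *Let $\varkappa(t)<1/4$.*

1. *There are $x_n\in(n,n+1)$, $n\in\mathbb Z$, such that the lines $\operatorname{Re}z=x_n$ lie in $\rho(T)$, and the Riesz projections of $T$ for the strips $x_{n-1}<\operatorname{Re}z<x_n$ have bounded ranks and the Riesz property.*
2. *Suppose also that $t_m\to0$ as $|m|\to\infty$. Then there are $N\in\mathbb N$ and $h>0$ such that, with $\Sigma=\{|\operatorname{Re}z-\xi|<N,\ |\operatorname{Im}z|<h\}$,*
$$\sigma(T)\subset\Sigma\cup\bigcup_{\mu\in\sigma(A)\setminus\Sigma}\Pi_\mu .\tag{3.4}$$
*The Riesz projections of $T$ for the sets in this union have the same ranks as those of $A$, and they have the Riesz property. In particular, if the eigenvalues of $A$ are algebraically simple, then $\mathcal H$ has a Riesz basis of root vectors of $T$, all but finitely many of which are eigenvectors.*

**Theorem 3.3.** *Let $d=1$ and $\Lambda=0$. There is a sequence $t$ such that $V:\mathcal D\to\mathcal D^*$ is compact, $T$ has compact resolvent and complete root vectors, but:*

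- *the imaginary parts of the eigenvalues of $T$ are unbounded;*
- *no system of root vectors of $T$ is a basis, or a basis with parentheses of bounded size.*

*The sequence can be chosen to satisfy either one of the following conditions:*

*(a) $\limsup t_N^*\log N=\varkappa(t)=1/4$;*

*(b) $t=t'+t''$, where $(t')^*_N=o(1/\log N)$ and $t''$ is the sequence of Fourier coefficients of an integrable function.*

### 3.3. Regular boundary conditions

Boundary conditions for (1.1) are *regular* if they can be written as
$$\big(y_1(\pi),y_2(0)\big)^{\top}=U\big(y_1(0),y_2(\pi)\big)^{\top}$$
with an invertible matrix $U$. They are *strictly regular* if, moreover, $U$ has two distinct eigenvalues. As in [4], such problems lead to block Hankel matrices. Choose $\Lambda$ with $U=e^{-2\pi i\Lambda}$ and expand
$$F(x):=\big(y_1(x),y_2(\pi-x)\big)^\top=\sum_ke^{-2i(k+\Lambda)x}f_k .$$
The map $y\mapsto f$ is an isomorphism onto $\ell^2(\mathbb Z;\mathbb C^2)$. The boundary conditions become $F(\pi)=UF(0)$, and $L$ acts as $iF'(x)+Q(x)F(\pi-x)$. Hence $L$ is similar to $2T(t)$, where
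$$Q(x)=\begin{pmatrix}0&v(x)\\ w(\pi-x)&0\end{pmatrix},\qquad t_m=\frac1{2\pi}\int_0^\pi e^{2imx}e^{2i\Lambda x}Q(x)e^{2i\Lambda x}U\,dx .\tag{3.5}$$

**Corollary 3.4.** *Let $v=\sum v_me^{2imx}$ and $w=\sum w_me^{2imx}$ with $\{v_m\},\{w_m\}\in\ell^p(\mathbb Z)$, $p<\infty$, and let the boundary conditions be regular. Then the operators (1.1) formed with the partial sums of $v$ and $w$ converge in the norm resolvent sense to an operator $L$ with compact resolvent.*

*If the conditions are strictly regular, $L$ has a Riesz basis of root vectors. Otherwise, it has a Riesz basis with parentheses in which all groups but one consist of two root vectors.*

*Proof.* We may assume that $p\ge2$. The Fourier coefficients of a smooth function on $[0,\pi]$ have the form $\mathrm{const}/m+O(m^{-2})$. By M. Riesz's theorem on the discrete Hilbert transform, convolution with them is bounded in $\ell^p$. Thus (3.5) extends from trigonometric polynomials to a bounded map $(\{v_m\},\{w_m\})\mapsto t\in\ell^p$. Now apply Proposition 3.1 and Theorem 3.2. ∎

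The same argument applies to (1.2). For Dirichlet conditions, Theorem 3.2 therefore gives the extension proposed in [11], including the localization of the eigenvalues and the equality of the ranks.

## 4. Proofs

In this section $c<1/4$, $t\in\mathfrak M=\mathfrak M(c,s_0)$ and $\omega_m=|t_m|$. Constants denoted by $C$ do not depend on $t$ or $z$. By (3.3), $\sup_m\omega_m\le C$. Writing $1/r=\int_r^\infty u^{-2}du$, we also obtain
$$\sum_{|\zeta-m|\ge s}\frac{\omega_m^2}{|\zeta-m|}\le\int_s^\infty\frac{2c^2\,du}{u\log^2u}=\frac{2c^2}{\log s},\qquad\zeta\in\mathbb C,\ s\ge s_0 .\tag{4.1}$$

### 4.1. The operator $T$ and completeness of its root vectors

Let $z=x+iy$ with $|y|\ge s_0$, and put
$$r_j=|z-j|,\qquad\tilde r_m=|2z-m|,\qquad\nu(j)=\lfloor\log_2r_j\rfloor .$$
Fix an integer $J\ge2$ so large that $\varepsilon=2^{1-J}$ satisfies
$$\theta:=4c\sqrt{1+\varepsilon}<1 .$$
We write $k\prec j$ if $\nu(k)\le\nu(j)-J$. Since $2z-(j+k)=(z-j)+(z-k)$, we have
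$$r_k\le\varepsilon r_j\le\tilde r_{j+k}\le(1+\varepsilon)r_j\qquad\text{if }k\prec j.\tag{4.2}$$

Split the matrix $B_{jk}=(z-j)^{-1/2}t_{j+k}(z-k)^{-1/2}$ as
$$B=B^++B^-+B^0 .$$
Here $B^+$ contains the entries with $k\prec j$, $B^-$ those with $j\prec k$, and $B^0$ the rest.

**Lemma 4.1.** *We have $\|B^\pm\|\le\theta$ and $\|B^0\|\le C/\log|y|$.*

*Proof.* Let $f\in\mathcal H$, $u_k=r_k^{-1/2}|f_k|$ and $\Phi(s)=\sum_{r_k\le s}u_k$. The Cauchy–Schwarz inequality and (4.2) give
$$\|B^+f\|^2\le\sum_j\frac1{r_j}\Big(\sum_{k\prec j}\omega_{j+k}u_k\Big)^2\le\sum_j\frac{\Phi(\varepsilon r_j)}{r_j}\sum_{k\prec j}\omega_{j+k}^2u_k\le(1+\varepsilon)\sum_m\frac{\omega_m^2}{\tilde r_m}\Phi(\tilde r_m)^2 .$$
As $\Phi$ is non-decreasing, $\Phi(r)^2/r\le\int_r^\infty\Phi(s)^2s^{-2}ds$. Therefore, by (3.3),
$$\|B^+f\|^2\le(1+\varepsilon)\int_{|y|}^\infty\Phi(s)^2\,\frac{2c^2\,ds}{s\log^2s}.\tag{4.3}$$

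For $s\ge|y|\ge4$,
$$\sum_{r_k\le s}\frac1{r_k}\le\frac2{|y|}+2\int_0^s\frac{du}{\sqrt{u^2+y^2}}\le\frac12+2\log\frac{3s}4\le2\log s .$$
Enumerate the integers so that $r_k$ is non-decreasing. Let $\varphi$ be the step function on $(0,\infty)$ that takes the values $r_k^{1/2}|f_k|$ on consecutive intervals of lengths $1/r_k$. Then $\|\varphi\|_{L^2}=\|f\|$ and $\Phi(s)\le\int_0^{2\log s}\varphi$. We substitute $\sigma=2\log s$ in (4.3) and apply Hardy's inequality:
$$\|B^+f\|^2\le4c^2(1+\varepsilon)\int_0^\infty\Big(\frac1\sigma\int_0^\sigma\varphi\Big)^2d\sigma\le16c^2(1+\varepsilon)\|f\|^2 .$$
Only the norms of the entries were used, so the same bound holds for $(B^-)^*$.

For the entries of $B^0$ we have $2^{-J}<r_k/r_j<2^J$. By the Cauchy–Schwarz inequality and (3.3),
$$\sum_k|B^0_{jk}|\le\frac C{r_j}\sum_{\tilde r_m\le(1+2^J)r_j}\omega_m\le\frac C{\log r_j}\le\frac C{\log|y|}.$$
The column sums obey the same bound, and the Schur test applies. ∎

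**Lemma 4.2.** *We have $\|B^+B^-\|\le C/\log|y|$.*

*Proof.* We first check that the trigonometric polynomials
$$g_X(\vartheta)=\sum_{r_k<X}\frac{e^{ik\vartheta}}{z-k},\qquad X>0,$$
are bounded by an absolute constant. Let $n$ be an integer nearest to $x$. The range of summation, if non-empty, differs from some interval $|k-n|\le M$ by at most one point. Replacing $z$ by $n+iy$ in the denominators changes the sum by $O(1)$. It remains to bound
$$\sum_{|l|\le M}\frac{l+iy}{l^2+y^2}e^{il\vartheta}=2i\sum_{l=1}^M\frac{l^2}{l^2+y^2}\,\frac{\sin l\vartheta}l+O(1).$$
The factors $l^2/(l^2+y^2)$ are monotone and lie in $[0,1]$, and the partial sums of $\sum l^{-1}\sin l\vartheta$ are uniformly bounded. Summation by parts gives the bound.

Now let $f$ and $f'$ be supported in $\{\nu=a\}$ and $\{\nu=b\}$, respectively, and let $X=2^{\min\{a,b\}-J+1}$. Then
$$\langle B^+B^-f,f'\rangle=\sum_{r_k<X}\frac1{z-k}\Big\langle\sum_lt_{k+l}(Kf)_l,\ \sum_jt_{k+j}^*(K^*f')_j\Big\rangle,\tag{4.4}$$
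where the star denotes the adjoint. For $r_k<X$, the first vector in the scalar product is the $k$-th Fourier coefficient of
$$F(\vartheta)=\Big(\sum_{\tilde r_m\le2^{a+2}}t_me^{im\vartheta}\Big)\Big(\sum_l(Kf)_le^{-il\vartheta}\Big).$$
By the Cauchy–Schwarz inequality, Parseval's identity and (3.3),
$$\|F\|_{L^1}\le C\,\frac{2^{a/2}}a\,2^{-a/2}\|f\|=\frac Ca\|f\| .$$
Likewise, the second vector is the $k$-th coefficient of a function $G$ with $\|G\|_{L^1}\le C\|f'\|/b$.

Hence (4.4) equals $\langle g_X*F,G\rangle_{L^2}$, with the normalized measure on the circle, and its modulus is at most $C\|f\|\|f'\|/(ab)$. Summing over the dyadic blocks, we get
$$\|B^+B^-\|\le C\sum_{a\ge\lfloor\log_2|y|\rfloor}a^{-2}\le\frac C{\log|y|}.\qquad∎$$

*Proof of Proposition 3.1.* By Lemma 4.1, $B$ is bounded, and so is $V:\mathcal D\to\mathcal D^*$. We write
$$I-B=(I-B^+)(I-B^-)-B^+B^--B^0 .$$
The first term has an inverse of norm at most $(1-\theta)^{-2}$. The other two are $O(1/\log|y|)$. Thus there is $h\ge s_0$ such that
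$$\|B(z)\|+\|(I-B(z))^{-1}\|\le C,\qquad|\operatorname{Im}z|\ge h .\tag{4.5}$$

We have $\|K\|^2\le1/|y|$, and $K$ is uniformly bounded in the Schatten class $\mathcal S_4$. Hence $\|R(z)\|\le C/|y|$ and $\|R(z)\|_{\rm HS}\le C$. The range of $R(z)$ is dense, since each factor in (3.2) has dense range. After enlarging $h$, we have $|\Lambda|\,\|R(z)\|\le1/2$ and
$$(z-T)^{-1}=(I-R(z)\Lambda)^{-1}R(z)=R(z)(I-\Lambda R(z))^{-1}.\tag{4.6}$$
This proves the first claim. The second follows from Theorem 2.1.

Let $t^{(l)}\to t$ in $\mathfrak M$, let $z=ih$, and let $B^{(l)}$ correspond to $t^{(l)}$. For a finitely supported $f$, the vectors $B^{(l)}f$ converge to $Bf$ entrywise. By (4.1) with $\zeta=z+k$, where $k$ runs over the support of $f$, their tails are uniformly small. With (4.5), this shows that $B^{(l)}\to B$ and $(I-B^{(l)})^{-1}\to(I-B)^{-1}$ strongly. Since $K$ is compact, the operators (3.2), and hence (4.6), converge in norm. ∎

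### 4.2. The Schur test

As in (1.6), let $\Omega_n^2=\sum_m\omega_m^2/\langle m-n\rangle$. We need two elementary estimates:
$$\sum_l\frac1{\langle l\rangle(\operatorname{Log}l)^\eta\langle m-l\rangle}\le C_\eta\frac{(\operatorname{Log}m)^{1-\eta}}{\langle m\rangle}\quad(0\le\eta<1),\qquad\sum_l\frac1{\langle l\rangle^2\langle m-l\rangle}\le\frac C{\langle m\rangle}.\tag{4.7}$$
Both follow by summing separately over $|l|\le|m|/2$, over $|m|/2<|l|\le2|m|$, and over $|l|>2|m|$.

**Lemma 4.3.** *For $0<\eta<1$,*
$$\sum_m\frac{\Omega_m^{2+2\eta}}{\langle m-n\rangle}\le C_\eta\,\Omega_n^{2\eta},\qquad n\in\mathbb Z .\tag{4.8}$$

*Proof.* For a given $n$ and $l\ge0$, put
$$a_l=\sum_{|m|=l}\frac{\omega_{n+m}^2}{\langle m\rangle},\qquad\sigma_l=\sum_{k\ge l}a_k .$$
Then $\sigma_0=\Omega_n^2$. By (4.1) and the boundedness of $\omega$, we have $\sigma_l\le C/\operatorname{Log}l$. Convexity gives $\sigma_l^{1+\eta}-\sigma_{l+1}^{1+\eta}\le2a_l\sigma_l^\eta$. Summing in $l$, we find
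$$\Omega_n^{2+2\eta}\le C\sum_m\frac{\omega_{n+m}^2}{\langle m\rangle(\operatorname{Log}m)^\eta},\qquad n\in\mathbb Z .$$

We insert this in the left side of (4.8) and use (4.7). The result is at most
$$C_\eta\sum_la_l(\operatorname{Log}l)^{1-\eta}\le C_\eta'\sum_{l:\,a_l>0}a_l\sigma_l^{\eta-1}.$$
By concavity, $\eta\,a_l\sigma_l^{\eta-1}\le\sigma_l^\eta-\sigma_{l+1}^\eta$. So the last sum does not exceed $\sigma_0^\eta/\eta$. ∎

**Lemma 4.4.** *The matrices*
$$\mathcal M_{nk}=\frac{\omega_{n+k}}{\langle n-k\rangle},\qquad\mathcal M'_{nk}=\frac{\Omega_{2n}\Omega_{n+k}}{\langle n-k\rangle}$$
*define bounded operators in $\ell^2(\mathbb Z)$.*

*Proof.* We may assume that $t\ne0$, so that $p_n:=\Omega_{2n}^{3/2}>0$. By Lemma 4.3,
$$\sum_k\frac{\Omega_{n+k}^\alpha+\Omega_{2k}^\alpha}{\langle n-k\rangle}\le C_\alpha\Omega_{2n}^{\alpha-2},\qquad2<\alpha<4 .\tag{4.9}$$

The matrix $\mathcal M$ is symmetric. The Cauchy–Schwarz inequality and (4.9) with $\alpha=3$ give
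$$\sum_k\mathcal M_{nk}p_k\le\Omega_{2n}\Big(\sum_k\frac{\Omega_{2k}^3}{\langle n-k\rangle}\Big)^{1/2}\le Cp_n .$$

For $\mathcal M'$ we use $ab^{\alpha-1}\le a^\alpha+b^\alpha$ and (4.9), first with $\alpha=5/2$ and then with $\alpha=7/2$:
$$\sum_k\mathcal M'_{nk}p_k=\Omega_{2n}\sum_k\frac{\Omega_{n+k}\Omega_{2k}^{3/2}}{\langle n-k\rangle}\le Cp_n,\qquad\sum_n\mathcal M'_{nk}p_n=\sum_n\frac{\Omega_{n+k}\Omega_{2n}^{5/2}}{\langle n-k\rangle}\le Cp_k .$$
The Schur test completes the proof. ∎

### 4.3. Proof of Theorem 3.2

Let $z_n=n+ih$, $n\in\mathbb Z$.

**Lemma 4.5.** *For every $f\in\mathcal H$,*
$$\sum_n\Big(\|(z_n-T)^{-1}f\|^2+\big\|\big((z_n-T)^{-1}\big)^*f\big\|^2\Big)\le C\|f\|^2 .$$

*Proof.* By (4.6), it suffices to treat $R(z_n)$ and $R(z_n)^*$. We have
$$R=K^2+KBK+KB(I-B)^{-1}BK .$$
At $z=z_n$ we have $r_l\ge\langle l-n\rangle/2$. So the $k$-th column of $BK$, viewed as an operator $\mathbb C^d\to\mathcal H$, has norm at most
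$$\frac1{r_k}\Big(\sum_l\frac{\omega_{l+k}^2}{r_l}\Big)^{1/2}\le\frac{C\,\Omega_{n+k}}{\langle k-n\rangle}.$$
The rows of $KB$ satisfy the same estimate. Using (4.5), we obtain the local subordination announced in the introduction:
$$|R(z_n)_{jk}|\le C\left(\frac{\delta_{jk}}{\langle j-n\rangle}+\frac{\omega_{j+k}}{\langle j-n\rangle\langle k-n\rangle}+\frac{\Omega_{n+j}\Omega_{n+k}}{\langle j-n\rangle\langle k-n\rangle}\right).\tag{4.10}$$
The right side is symmetric in $j,k$, so it also bounds the entries of the adjoint.

We apply each of the three terms to the sequence $u_k=|f_k|$ and sum the squares over $j$ and $n$. The first term contributes at most $C\|f\|^2$.

By (4.7), $\sum_j\Omega_{n+j}^2\langle j-n\rangle^{-2}\le C\Omega_{2n}^2$. Hence the third term contributes at most $C\|\mathcal M'u\|^2$.

For the second term, the inequality $\langle j-k\rangle\le\langle j-n\rangle+\langle k-n\rangle$ gives
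$$\sum_k\frac{\omega_{j+k}u_k}{\langle j-n\rangle\langle k-n\rangle}\le\frac{(\mathcal Mu)_j}{\langle j-n\rangle}+C\sum_k\frac{u_k}{\langle j-k\rangle\langle n-k\rangle}.$$
The first part contributes at most $C\|\mathcal Mu\|^2$. By (4.7) with $\eta=0$, the other part contributes at most
$$C\sum_{k,l}u_ku_l\Big(\sum_j\frac1{\langle j-k\rangle\langle j-l\rangle}\Big)^2\le C\sum_{k,l}u_ku_l\frac{\operatorname{Log}^2(k-l)}{\langle k-l\rangle^2}\le C\|f\|^2 .$$
The claim now follows from Lemma 4.4. ∎

*Proof of Theorem 3.2.* Choose $c<1/4$ and $s_0$ with $t\in\mathfrak M(c,s_0)$. A translation of the index shows that $T(t)-n$ is unitarily equivalent to $T(t^{[n]})$, where
$$t^{[n]}_m=t_{m+2n}.\tag{4.11}$$

*Claim 1.* For each $\tau\in\mathfrak M$, the spectrum of $T(\tau)$ is discrete. So it misses a segment $x+i[-h,h]$ with some $x\in(0,1)$. By Proposition 3.1, the resolvents are uniformly bounded on this segment for all sequences in a neighborhood of $\tau$. Finitely many such neighborhoods cover $\mathfrak M$.

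Applying this to $t^{[n]}$, we find $x_n\in(n,n+1)$ such that $\|(z-T)^{-1}\|\le C$ on the boundaries $\Gamma_n$ of all the rectangles $(x_{n-1},x_n)+i(-h,h)$. The corresponding Riesz projections $P_n$ are disjoint. They are complete by Proposition 3.1. Moreover,
$$P_n=(z_n-T)^{-1}Y_n(z_n-T)^{-1},\qquad Y_n=\frac1{2\pi i}\int_{\Gamma_n}(z_n-z)^2(z-T)^{-1}dz,\tag{4.12}$$
because $Y_n=(z_n-T)^2P_n$. Since $\|Y_n\|\le C$, we get
$$\operatorname{rank}P_n=\operatorname{Tr}P_n\le C\|(z_n-T)^{-1}\|_{\rm HS}^2\le C .$$
By Lemma 4.5,
$$\sum_n|\langle P_nf,f\rangle|\le C\sum_n\|(z_n-T)^{-1}f\|\,\big\|\big((z_n-T)^{-1}\big)^*f\big\|\le C\|f\|^2 .\tag{4.13}$$
Theorem 2.2 yields the Riesz property.

*Claim 2.* Enlarge $h$ so that the closures of all the discs $\Pi_\mu$ lie in $|\operatorname{Im}z|<h$. As $|n|\to\infty$, we have $st^{[n]}\to0$ in $\mathfrak M$, uniformly in $s\in[0,1]$. Thus $T(st^{[n]})\to A$ in the norm resolvent sense, uniformly in $s$.

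We apply this on the compact set $([0,1]+i[-h,h])\setminus\bigcup_\mu\Pi_\mu$. For a large $N$, it follows that the resolvents of all $T(st)$ exist and are uniformly bounded in $\{|\operatorname{Re}z-\xi|\ge N\}\setminus\bigcup_\mu\Pi_\mu$. This proves (3.4).

The Riesz projections of $T(st)$ for the sets in (3.4) depend continuously on $s$. Hence their ranks are the same for $s=0$ and $s=1$.

For the disc $\Pi_\mu$, formula (4.12) holds with the contour $\partial\Pi_\mu$ and $n=\lfloor\operatorname{Re}\mu\rfloor$. At most $d$ points $\mu$ correspond to the same $n$. So the estimate (4.13) remains valid, and Theorem 2.2 applies again.

If the eigenvalues of $A$ are simple, we obtain a Riesz basis by taking a unit eigenvector for each disc and a Jordan basis in the subspace corresponding to $\Sigma$. ∎

## 5. Sharpness of the condition (1.5)

Let $d=1$ and $\Lambda=0$. We identify $f\in\mathcal H$ with $\sum f_je^{ijx}\in L^2(-\pi,\pi)$. If $t$ is the sequence of Fourier coefficients of a bounded function $q$, then
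$$(Tf)(x)=-if'(x)+q(x)f(-x),\qquad f(-\pi)=f(\pi).$$

We say that $T$ has the property $(N_k)$ if it has $k$ distinct algebraically simple eigenvalues with imaginary parts greater than $k$, and corresponding unit eigenvectors at mutual distances less than $1/k$. This property is preserved by unitary equivalence and by adding a real constant. It is also stable under small norm perturbations of the resolvent.

### 5.1. A boundary layer

In the next lemma, the odd part of the potential amplifies a very small even part so much that the boundary condition is effectively changed.

**Lemma 5.1.** *Let $0<c\le1/2$, $k\ge2$ and $\varepsilon>0$. There are finitely supported sequences $\tau',\tau''$ such that $T(\tau'+\tau'')$ has the property $(N_k)$ and*
$$|\tau'_m|\le\frac{c+\varepsilon}{\max\{k,\log|m|\}},\qquad\Big\|\sum_m\tau''_me^{imx}\Big\|_{L^1}\le\varepsilon .$$
*If $c>1/4$, we can also achieve $|\tau''_m|\le\varepsilon/\max\{k,\log|m|\}$.*

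*Proof.* *Step 1: the potential.* Let $\alpha\ge k$ be a large parameter, and put $\beta=e^\alpha$ and $a=e^{-\beta}$. Let $\chi$ be the continuous function that vanishes outside $[\alpha,\beta]$, equals $c/s$ on $[2\alpha,\beta/2]$, and is affine on the two remaining intervals. For $s>0$, it satisfies $0\le\chi(s)\le c/s$ and, almost everywhere, $|\chi'(s)|\le2/s^2$.

Let $g$ be the odd function with $g(x)=2\chi(\log\frac1x)/x$ for $x>0$, and put
$$E(x)=\exp\int_x^\pi g,\qquad E_0=E(0)\ge\Big(\frac\beta{4\alpha}\Big)^{2c}.$$
Then $E=E_0$ on $[0,a]$ and $E=1$ on $[e^{-\alpha},\pi]$. Moreover, $1\le E(x)\le\log\frac1x$ on $(0,e^{-\alpha})$. Therefore, as $\alpha\to\infty$,
$$E_0\to\infty,\qquad E^{\pm1}\to1\ \text{ in }L^2(0,\pi),\qquad\text{and}\qquad\beta E_0^{-2}\to0\ \text{ if }c>\tfrac14 .\tag{5.1}$$
With $\gamma=2k^2$ and $\zeta=\tanh\pi\gamma$, we set
$$q=-ig+q_e,\qquad q_e=\frac{i\zeta}{aE_0^2}\,\mathbf 1_{(-a,a)} .$$

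*Step 2: the coefficients.* For now, let $\tau'$ and $\tau''$ be the Fourier coefficients of $-ig$ and $q_e$. The sequence $\tau'$ is odd. For $m\ge1$, integration by parts gives
$$\tau'_m=-\frac2\pi\int_0^\pi\chi\big(\log\tfrac1x\big)\frac{\sin mx}x\,dx=-\frac2\pi\int_\alpha^\beta\chi'(s)\operatorname{Si}(me^{-s})\,ds,$$
where $\operatorname{Si}(u)=\int_0^ux^{-1}\sin x\,dx$. Since $|\frac2\pi\operatorname{Si}(u)-\mathbf 1_{\{u>1\}}|\le C\min\{u,1/u\}$, we obtain
$$|\tau'_m+\chi(\log m)|\le C\int_\alpha^\infty\frac{e^{-|s-\log m|}}{s^2}\,ds\le\frac C{\max\{\alpha,\log m\}^2}.$$
This gives the bound on $\tau'$ for large $\alpha$.

Next, $\|q_e\|_{L^1}\le2E_0^{-2}$ and
$$|\tau''_m|\le E_0^{-2}\min\Big\{1,\frac1{a|m|}\Big\}\le\frac{\beta E_0^{-2}}{\max\{k,\log|m|\}} .$$
So the bounds on $\tau''$ follow from (5.1).

*Step 3: the eigenfunctions.* Write the even and odd parts of $f$ on $(0,\pi)$ as $Eu_+$ and $E^{-1}u_-$. The equation $-if'(x)+q(x)f(-x)=\lambda f(x)$ becomes
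$$u_+'=i(\lambda+q_e)E^{-2}u_-,\qquad u_-'=i(\lambda-q_e)E^2u_+ .\tag{5.2}$$
Let $f_\lambda$ correspond to the solution with $(u_+,u_-)(0)=(1,0)$. The eigenvalues are the zeros of the entire function $\Delta(\lambda)=2u_-(\pi)$. A simple zero is an algebraically simple eigenvalue. Indeed, an associated function would have the form $\partial_\lambda f_\lambda+\mathrm{const}\cdot f_\lambda$, which forces $\Delta'(\lambda)=0$.

We compare (5.2) with the system
$$u_+'=0,\quad u_-'=\frac\zeta a\,u_+\quad\text{on }(0,a),\qquad\qquad u_\pm'=i\lambda u_\mp\quad\text{on }(a,\pi).$$
By (5.1), the coefficients of both systems are bounded in $L^1(0,\pi)$, and their difference tends to zero in $L^1(0,\pi)$, locally uniformly in $\lambda$. By Gronwall's inequality, the solutions starting at $(1,0)$ are bounded and their difference tends to zero uniformly.

The solution of the comparison system equals $(1,\zeta)$ at $x=a$. Hence, locally uniformly in $\lambda$,
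$$f_\lambda\to(1+\zeta\operatorname{sgn}x)e^{i\lambda x}\ \text{ in }L^2(-\pi,\pi),\qquad\Delta(\lambda)\to(1+\zeta)e^{i\pi\lambda}-(1-\zeta)e^{-i\pi\lambda}.$$
The last function has the simple zeros $j+i\gamma$, $j\in\mathbb Z$. By Hurwitz's theorem, there are simple eigenvalues converging to $j+i\gamma$, $1\le j\le k$.

The corresponding eigenfunctions, extended periodically, converge in $L^2(0,2\pi)$ to $(1+\zeta)e^{ijx}e^{-\gamma x}$. After normalization, the mutual distances of these limits are at most
$$k\left(\frac{\int_0^{2\pi}x^2e^{-2\gamma x}dx}{\int_0^{2\pi}e^{-2\gamma x}dx}\right)^{1/2}\le\frac k\gamma=\frac1{2k}.$$
Thus $(N_k)$ holds for large $\alpha$.

*Step 4: truncation.* Fix such an $\alpha$ and replace $-ig$ and $q_e$ by their Fejér means. This preserves the bounds of Step 2. The coefficient sequences of the means are bounded in $\ell^2$ and converge pointwise. By Proposition 3.1, $(N_k)$ holds for means of sufficiently high order. ∎

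### 5.2. Proof of Theorem 3.3

For $k\ge2$, let $\tau^{(k)}$ be the sum of the two sequences from Lemma 5.1 with $\varepsilon=2^{-k}$ and $c=c_k$. We take $c_k=\frac14+2^{-k}$ in case (a) and $c_k=2^{-k}$ in case (b). Put
$$t^{(k)}_m=\sum_{l=2}^k\tau^{(l)}_{m-2n_l},\qquad t=\lim_{k\to\infty}t^{(k)},$$
with integers $n_k$ chosen inductively as follows.

Suppose that $n_2,\dots,n_{k-1}$ are fixed and let $n_k\to\infty$. The translates $(t^{(k)})^{[n_k]}$, see (4.11), are bounded in $\ell^2$ and converge pointwise to $\tau^{(k)}$. By Proposition 3.1, $T(t^{(k)})$ has the property $(N_k)$ for large $n_k$.

Let $V_k$ be the Hankel operator of the $k$-th translated block. A single antidiagonal $j+l=m$ with unit entries has norm at most $\langle m\rangle^{-1/2}$ as an operator $\mathcal D\to\mathcal D^*$. Hence $\|V_k\|_{\mathcal D\to\mathcal D^*}\to0$ as $n_k\to\infty$.

We choose $n_k$ so large that $(N_k)$ holds, that the supports of both parts of the new block are disjoint from the earlier ones, and that
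$$\|V_k\|_{\mathcal D\to\mathcal D^*}\le2^{-k}\min\{1,\delta_2,\dots,\delta_{k-1}\}.$$
We then choose $\delta_k>0$ such that, for $T(t^{(k)})$, the representation (3.2) at some point and the property $(N_k)$ survive every perturbation of norm at most $\delta_k$ from $\mathcal D$ to $\mathcal D^*$.

The series $V=\sum V_k$ converges in norm, and $T=T(t)$ has the property $(N_k)$ for every $k$. In particular, the imaginary parts of its eigenvalues are unbounded.

Each $V_k$ is bounded in $\mathcal H$, so $V:\mathcal D\to\mathcal D^*$ is compact. Along a non-real ray, the diagonal operators $K(z)K(i)^{-1}$ are bounded near infinity and tend to zero strongly. Since $B(i)$ is compact, $\|B(z)\|\to0$ along the ray. By (3.2) and Theorem 2.1, $T$ has Hilbert–Schmidt resolvent and complete root vectors.

Suppose that some root vectors form a basis with parentheses of size at most $k_0$. This system contains an eigenvector for every simple eigenvalue, since otherwise it would lie in the kernel of a non-zero Riesz projection. For $k>k_0$, two of the eigenvectors $\phi,\phi'$ from $(N_k)$ therefore belong to the spans of different groups. The projection $P$ of the decomposition with $P\phi=\phi$ satisfies
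$$1=\|P(\phi-\phi')\|\le\|P\|/k .$$
As $k$ is arbitrary, this contradicts the uniform boundedness of these projections.

It remains to estimate the size of $t$. In case (a), we have
$$|\tau^{(k)}_m|\le\frac{c_k'}{\max\{k,\log|m|\}},\qquad c_k'=c_k+2^{1-k}\le1 .$$
So the $k$-th block has at most $3e^{c_k'/u}$ entries of modulus greater than $u$, and it has none if $k\ge1/u$. Each block is finitely supported, and $c_k'\to1/4$. Consequently, for every $c>1/4$ and all small $u>0$,
$$\#\{m:|t_m|>u\}\le e^{c/u}.$$
This gives $\limsup t_N^*\log N\le1/4$. Theorem 3.2 excludes $\varkappa(t)<1/4$, so (a) follows from (1.4).

In case (b), let $t'$ and $t''$ be the sums of the translated parts $\tau'$ and $\tau''$. The same count, now valid for every $c>0$, gives $(t')_N^*=o(1/\log N)$. The sequence $t''$ consists of the Fourier coefficients of a series of trigonometric polynomials with $L^1$-norms at most $2^{-k}$. ∎
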